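\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\normalfont\scshape Theorem}[section]
\newtheorem*{main}{\normalfont\scshape Main Theorem}
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{lem}[thm]{\normalfont\scshape Lemma}
\newtheorem{cor}[thm]{\normalfont\scshape Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\normalfont\scshape Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
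\newcommand{\bW}{\mathbf{W}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantized multiplicative quiver varieties as Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for generic parameters, the quantized multiplicative quiver variety of a cyclic quiver with dimension vector $(n,\ldots,n)$ and any framing of total rank $\ell\ge2$ is isomorphic to the quantized K-theoretic Coulomb branch of the mirror cyclic quiver.
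For the Jordan quiver, this produces the analogue of the spherical double affine Hecke algebra for the spin Ruijsenaars--Schneider system.
When $\ell\ge 3$, its stable limit is the quantum toroidal algebra of $\mathfrak{sl}_\ell$ with trivial central charge.
\end{abstract}

\section{Introduction}

The Macdonald operators live in the spherical double affine Hecke algebra (DAHA) of $GL_n$, and this algebra has three quite different descriptions:
\begin{enumerate}
\item it is a quantum Hamiltonian reduction, which quantizes the phase space of the trigonometric Ruijsenaars--Schneider (tRS) system \cite{VV,Jordan,WenHC};
\item it is the quantized K-theoretic Coulomb branch of the Jordan quiver \cite{BEF};
\item it is a quotient of the quantum toroidal algebra of $\mathfrak{gl}_1$, which is recovered as $n\to\infty$ \cite{SV}.
\end{enumerate}
In \cite{Wen}, Wen proved that the wreath Macdonald polynomials diagonalize the horizontal Heisenberg subalgebra of the quantum toroidal algebra of $\mathfrak{sl}_\ell$, and he asked what replaces the DAHA in that setting.
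His candidate was a quantization of the multiplicative quiver variety of the Jordan quiver with $\ell$ framing vectors, which Chalykh and Fairon \cite{CF} had identified with the phase space of the \emph{spin} tRS system.
He predicted that this quantization is the K-theoretic Coulomb branch of the cyclic quiver, that the DAHA analogue stabilizes to the quantum toroidal algebra, and that the horizontal Heisenberg subalgebra is an algebra of tRS-type Hamiltonians.

We prove these predictions for generic parameters.
The first is a case of a quantum, multiplicative form of 3d mirror symmetry, which we establish for all cyclic quivers with constant dimension vector and total framing at least two.

The additive form of this symmetry is well understood.
It is a theorem of Nakajima and Takayama \cite{NT} for the underlying varieties, and quantizations are treated in \cite{KN,Costello,GRZ}.
In that setting one can appeal to the deformation theory of conical symplectic singularities, which is not available for multiplicative quiver varieties.
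The closest multiplicative results concern a single framing vector.
Braverman, Etingof, and Finkelberg \cite{BEF} identify the Coulomb branch in that case with a spherical cyclotomic DAHA and relate its classical limit to a multiplicative quiver variety.
Wen \cite{WenHC} identifies the spherical DAHA with a quantum Hamiltonian reduction for generic $q$.
We know of no earlier proof of the quantum statement for $\ell\ge2$ and general $n$.

\subsection{Statement of the main theorem}
Fix $n\ge1$, and place $k\ge1$ \emph{arrows} and $\ell\ge2$ \emph{dots} on an oriented circle.
This picture encodes two framed cyclic quivers, both with dimension $n$ at every vertex.
The first has a vertex for each arc between consecutive arrows, framed by the number $w_i$ of dots on that arc.
The second has a vertex for each arc between consecutive dots, framed by the number $r_j$ of arrows on that arc.

Let $\KK=\CC(q,t_1,\ldots,t_k)$.
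Let $\cA$ be the quantized multiplicative quiver variety of the first quiver over $\KK$ (Definition \ref{ADef}).
It contains a commutative subalgebra $\Gamma$ of \emph{Hamiltonians}, built from quantum traces of partial products of the moment map.
Let $\cC$ be the quantized K-theoretic Coulomb branch of the second quiver, with generic flavor parameters (see \ref{Monopoles}).

\begin{main}
There is an isomorphism of $\KK$-algebras $\cA\cong\cC$ that takes $\Gamma$ onto the equivariant K-theory of a point.
\end{main}

Now take $k=1$, so that the first quiver is the Jordan quiver with $\ell$ framing vectors.
Inverting the quantum determinant of the loop gives an algebra $\cA_n^\circ$ that quantizes the space of Chalykh and Fairon.
We deduce the following (Theorems \ref{Spin} and \ref{Toroidal}):
\begin{enumerate}
\item $\cA_n^\circ$ is the quantized K-theoretic Coulomb branch of the unframed cyclic quiver with $\ell$ vertices.
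\item For $\ell\ge3$, the quantum toroidal algebra maps onto $\cA_n^\circ$, up to adjoining square roots of determinants. The common kernel of these maps is generated by two central elements.
\item After a twist by Miki's automorphism, the horizontal Heisenberg subalgebra maps onto the algebra of Hamiltonians of the spin tRS system.
\end{enumerate}

\subsection{Strategy of the proof}
We use no presentation of either algebra.
Instead, we pass to polynomial forms $\cA^+$ and $\cC^+$, which have filtrations by finite-dimensional spaces, and bound the size of $\cA^+$ from both sides.

The upper bound comes from $q=1$.
There $\cA^+$ degenerates to the coordinate ring of an ordinary Nakajima variety, which is a domain and is free over the classical Hamiltonians.

For the lower bound, we let $\cA^+$ act on spaces of intertwiners of the kind used by Etingof and Kirillov \cite{EK}.
These spaces have bases of Gelfand--Tsetlin patterns on a cylinder, in the spirit of \cite{NazTar}.
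A Hecke algebra computation shows that $2\ell$ particular elements act by the simplest monopole operators.
The subalgebra they generate with the Hamiltonians grows so quickly that the degeneration must be flat and the action faithful.
Hence $\cA^+$ is free over the Hamiltonians.

Freeness allows us to test membership in $\cA^+$ in codimension one, as is customary for Coulomb branches \cite{BFN}.
There the simplest monopole operators generate all the others, a local form of a phenomenon found by Weekes \cite{Weekes}.
This gives $\cC^+\subset\cA^+$, and equality follows from the equality of Hilbert series in additive mirror symmetry.

\subsection{Further directions}
Our argument needs generic parameters, and it does not locate the special values at which the isomorphism might fail.
Nonconstant dimension vectors would require us to follow Hanany--Witten transitions on patterns.
Also, the link with wreath Macdonald polynomials is at the level of algebras.
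The vertex representation that contains them has a nontrivial central charge, so it does not factor through $\cA_n^\circ$.

\subsection{Outline of the paper}
Section \ref{Reduction} defines $\cA$ and studies its classical limit.
Section \ref{Patterns} computes its action on patterns.
Section \ref{Coulomb} concerns the Coulomb branch and is independent of the previous two.
Section \ref{Comparison} proves the Main Theorem, and Section \ref{Applications} treats the Jordan quiver.

\subsection{Notation}
Set $h=q-q^{-1}$, $[m]=(q^m-q^{-m})/h$, and $t=t_1\cdots t_k$.
Our $q$ and $t$ are not the Macdonald parameters of \cite{Wen}.
Let $U=U_q(\mathfrak{gl}_n)$, with vector representation $V$ and determinant representation $\det$.
The Hecke algebra $H_d$ has generators $T_i$ with $(T_i-q)(T_i+q^{-1})=0$, and it acts on $V^{\otimes d}$ by the braiding $T$.
The Jucys--Murphy elements $L_{p+1}=T_p\cdots T_1T_1\cdots T_p$ satisfy
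\begin{equation}\label{JM}
L_{p+1}-1=h\sum_{i=1}^pT_i\cdots T_{p-1}T_pT_{p-1}\cdots T_i=h\sum_{i=1}^pT_p\cdots T_{i+1}T_iT_{i+1}\cdots T_p
\end{equation}

Partitions have at most $n$ rows, and $V_\lambda$ is the simple $U$-module of highest weight $\lambda$.
The content $c(\square)$ of a box is its column minus its row, and $\square_a$ denotes a box in row $a$.
We write $\lambda\prec\nu$ if $\nu/\lambda$ is a horizontal strip.
The \emph{variables} of $\lambda$ are
\[x_a=q^{2(\lambda_a-a+1)}\]
Thus $q^{2c(\square)}$ equals $x_a$ for the box added to row $a$, and $q^{-2}x_a$ for the box removed from it.

\section{Hamiltonian reduction}\label{Reduction}

We follow the method of Jordan \cite{Jordan}, in coordinates adapted to a filtration.
An arrow and the framing vectors after it are assembled into one rectangular quantum matrix.
The two actions of $U$ at a vertex are kept as a left and a right action, rather than fused by an $R$-matrix.
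We take the resulting algebra as our definition, and nothing below depends on a comparison with Jordan's generators.

\subsection{Blocks}

\subsubsection{Quantum matrices}
Fix $w\ge0$ and let $V_w$ be the sum of $V$ and $w$ trivial $U$-modules.
Call the added coordinates $e_1,\ldots,e_w\in V_w^*$ \emph{letters}.
A covector is \emph{smaller than} $e_j$ if it lies in the span of $V^*$ and $e_1,\ldots,e_{j-1}$.
We extend $T$ to $V_w\otimes V_w$ by declaring, for a letter $e$ and a smaller covector $c$,
\begin{equation}\label{Twist}
(e\otimes e)T=q\,e\otimes e,\qquad (e\otimes c)T=q\,c\otimes e,\qquad (c\otimes e)T=q^{-1}e\otimes c+h\,c\otimes e
\end{equation}
This is the usual braiding for $U_q(\mathfrak{gl}_{n+w})$ up to a diagonal twist, chosen to avoid square roots later.
It defines an action of $H_d$ on $V_w^{\otimes d}$ that commutes with $U$.

The algebra of $n\times(n+w)$ quantum matrices is $S=\bigoplus_dS^d$, where
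\[S^d=\Hom(V_w^{\otimes d},V^{\otimes d})\big/\mathrm{span}\{g\phi-\phi g: g\in H_d\},\qquad [\phi][\phi']=[\phi\otimes\phi']\]
It is a $U$-bimodule under composition.
We call the left action \emph{outer} and the right action \emph{inner}.

\subsubsection{Differential operators}
Let $E=\Hom(V_w,V)$ and let $z:S\otimes E\to S$ be multiplication.
Define $\partial:S^d\to S^{d-1}\otimes E$ by
\begin{equation}\label{Partial}
\partial\phi=\sum_{i=1}^dT_{d-1}\cdots T_i\,\phi\,T_i\cdots T_{d-1}
\end{equation}
This is the transfer map of the Frobenius extension $H_{d-1}\subset H_d$, so it is well defined on classes.

Let $\cW$ be the algebra generated by the matrix entries of $z$ and $\partial$.
\emph{All operators act on the right.}
Since $z$ and $\partial$ are bimodule maps, $\cW$ is a bimodule algebra and the action $S\otimes\cW\to S$ is a bimodule map.
Let $F_d\cW$ be the span of products of at most $d$ entries.

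Write $t_i=1+h\mathsf{c}_i$, and let $\OO\subset\KK$ be the localization of $\CC(\mathsf{c}_1,\ldots,\mathsf{c}_k)[q]$ at $(q-1)$.
A subscript $\OO$ denotes the evident $\OO$-form.

\begin{lem}\label{PBW}
$F_d\cW_\OO$ is a free $\OO$-module. Its reduction modulo $q-1$ is the $d$th step of the Bernstein filtration on the Weyl algebra of $n\times(n+w)$ matrices.
\end{lem}

\begin{proof}
For $\phi$ of degree $d$ and $\beta\in E$, we have $\partial(\phi\otimes\beta)=\phi\otimes\beta+T_d(\partial\phi\otimes\beta)T_d$.
So $F_d\cW_\OO$ is spanned by products of $d_1$ entries of $\partial$ followed by $d_2$ entries of $z$, with $d_1+d_2\le d$.
Hecke algebras are split semisimple over $\OO$, so $S^{d_2}_\OO$ is free of the classical rank.
The $d_1$th iterate of $\partial$ takes values in the tensor product of $S$ with the centralizer of $H_{d_1}$ in $E^{\otimes d_1}$, and this centralizer also has the classical rank.
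We obtain a spanning set that reduces to a basis of the classical differential operators of degree at most $d$.
It is therefore a basis.
\end{proof}

\subsubsection{Moment maps}\label{Moment}
Define operators on $S\otimes V$ and on $S\otimes V_w^*$ by
\[\Omega^\out([\phi]\otimes v)=[L_{d+1}(\phi\otimes v)],\qquad \Omega^\inn([\phi]\otimes c)=[(\phi\otimes c)L_{d+1}]\]
By \eqref{JM} and the definition of $S$,
\begin{equation}\label{OmegaQuad}
(\Omega^\out-1)([\phi]\otimes v)=h[T_d(\partial\phi\otimes v)],\qquad (\Omega^\inn-1)([\phi]\otimes c)=h[(\partial\phi\otimes c)T_d]
\end{equation}
So the entries of $(\Omega^\out-1)/h$ and $(\Omega^\inn-1)/h$ lie in $F_2\cW_\OO$.
Write the classical coordinates as a square matrix $Y$ and columns $u_1,\ldots,u_w$.
Write the dual coordinates as a square matrix $X$ and rows $v_1,\ldots,v_w$.
At $q=1$, the symbol of $(\Omega^\out-1)/h$ is $YX+\sum_ju_jv_j$.
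The symbol of $(\Omega^\inn-1)/h$ is the product of the same two rectangular matrices in the opposite order.

Call $\theta\otimes e_1^{\otimes m_1}\otimes\cdots\otimes e_w^{\otimes m_w}$ an \emph{ordered} covector if $\theta\in (V^*)^{\otimes m_0}$.
These generate all covectors under $H_d$.
For $0\le j\le w$, let $\Omega_j$ be the corner of $\Omega^\inn$ indexed by $V^*$ and $e_1,\ldots,e_j$.
By \eqref{Twist}, a covector passes a larger letter with a factor $q$ and returns with a factor $q^{-1}$, unless the two are exchanged.
Hence on an ordered covector, $\Omega_j$ ignores the letters larger than $e_j$ and acts by $L_{p+1}$, where $p=m_0+\cdots+m_j$.
In particular, $\Omega^\out$ and $\Omega_0$ are the double braidings with $V$ for the outer and inner actions of $U$.

\subsection{The algebra $\cA$}

\subsubsection{Central vectors}\label{Central}
A vector $b$ in a $U$-bimodule is \emph{central} if $ub=bu$ for all $u\in U$.
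Equivalently, it is invariant under $\ad(u)b=u_{(2)}\,b\,\mathsf{S}^{-1}(u_{(1)})$, where $\mathsf{S}$ is the antipode.
We use three formal properties.
\begin{enumerate}
\item In a bimodule algebra, central vectors form a subalgebra.
\item We have $\ad(u)(bb')=(\ad(u_{(2)})b)(u_{(3)}b'\mathsf{S}^{-1}(u_{(1)}))$, so an $\ad$-stable subspace generates an $\ad$-stable right ideal.
\item A central vector of $B\otimes\End(V)$ has entries that span an $\ad$-stable subspace of $B$, and its partial quantum trace is central in $B$.
\end{enumerate}

\subsubsection{Definition}\label{Definition}
Cut the circle into $k$ blocks, the $i$th consisting of an arrow and the $w_i$ dots that follow it.
Let $S_i$ and $\cW_i$ be the algebras above for $w=w_i$, and set
\[\bS=\bigotimes_iS_i,\qquad\bW=\bigotimes_i\cW_i\]
For each vertex $i\in\ZZ/k\ZZ$, these are bimodules via the outer action on block $i$ and the inner action on block $i+1$.
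Let $\bW^c$ be the subalgebra of vectors that are central at every vertex.

Define $\mu_i^\out,\mu_i^\inn\in\bW\otimes\End(V)$ by applying to $\xi\otimes1_V$, for $\xi\in\bS$, the operator $\Omega^\out$ of block $i$ and the operator $\Omega_0$ of block $i+1$, respectively.
Both are central.
Let $\mathcal{I}\subset\bW$ be the right ideal generated by the entries of all $\mu_i^\out-t_i\mu_i^\inn$.

Number the dots $1,\ldots,\ell$ around the circle, starting in the first block.
If dot $j$ is the letter $e_{j'}$ of its block, set
\[\eta_{j,m}=\tr_q\left(\left(h^{-1}(\Omega_{j'}-1)\right)^m\right)\in F_{2m}\bW_\OO\qquad(1\le m\le n)\]
Here $\tr_q$ is the quantum trace for $U_q(\mathfrak{gl}_{n+j'})$.
Let $\delta_j$ act on that block by $q^{2p}$, where $p$ is the degree in the first $n+j'$ columns.
Lemma \ref{Eigen} will show that the $\eta_{j,m}$ are commuting elements of $\bW^c$ and that $\delta_j$ is a polynomial in them.
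Note that $\delta_j$ commutes with each entry of $z$ and $\partial$ up to a power of $q$.

\begin{defn}\label{ADef}
Set $\cA^+=\bW^c/(\bW^c\cap\mathcal{I})$. The \emph{quantized multiplicative quiver variety} is
\[\cA=\cA^+[\delta_1^{-1},\ldots,\delta_\ell^{-1}]\]
Let $\Gamma^+\subset\cA^+$ be the subalgebra generated by the $\eta_{j,m}$, and let $\Gamma=\Gamma^+[\delta_1^{-1},\ldots,\delta_\ell^{-1}]$.
\end{defn}

\noindent That $\bW^c\cap\mathcal{I}$ is a two-sided ideal will come out of Proposition \ref{Flat}.

To explain the name, rescale $\partial$ by $h$ and then set $q=1$ with the $t_i$ fixed.
The algebra $\bW$ becomes commutative and the relations become
\begin{equation}\label{Mult}
1+Y_iX_i+\sum_{j\in\text{block }i}u_jv_j=t_i(1+X_{i+1}Y_{i+1})
\end{equation}
Let $A_j$ be the partial sum on the left ending at dot $j$, so that $\delta_j=\det A_j$.
When these are invertible, a triangular change of the $u_j$ turns the left side into $(1+Y_iX_i)\prod_j(1+u_j'v_j)$.
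This is the multiplicative preprojective relation of \cite{CBS}.

\subsection{Additive limit}
Let $N$ be the space of all $(X_i,Y_i,u_j,v_j)$, with every coordinate in degree one, and let $G=GL_n^k$.
Let $\mu$ be the moment map, with components $Y_iX_i+\sum_ju_jv_j-X_{i+1}Y_{i+1}$.
Set $\CC[\MM]=(\CC[N]/(\mu))^G$, and let $\sum_dh_ds^d$ be its Hilbert series.
At $q=1$, the symbol of $\eta_{j,m}$ is $\tr (A_j-1)^m$.
Let $\Gamma_0$ be the polynomial ring on these $n\ell$ symbols.

\begin{prop}\label{Classical}
$\CC[\MM]$ is a domain of dimension $2n\ell$ and a free graded $\Gamma_0$-module.
\end{prop}

\begin{proof}
Add a framing vertex, and let $\alpha$ be the dimension vector with $1$ there and $n$ elsewhere.
Write $p(\beta)=1-\frac12(\beta,\beta)$.
By \cite[Theorem 1.2]{CB}, $\mu^{-1}(0)$ is a reduced irreducible complete intersection, with quotient of dimension $2p(\alpha)=2n\ell$, provided that $p(\alpha)$ exceeds the sum of the values of $p$ in every nontrivial decomposition of $\alpha$ into positive roots.
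One summand of such a decomposition is $\alpha-\beta$ with $\beta\ne0$ supported on the cycle, and
\[p(\alpha)-p(\alpha-\beta)=\textstyle\sum_iw_i\beta_i+\frac12(\beta,\beta)\]
The other summands contribute at most $\min_i\beta_i$.
Since $\ell\ge2$, the condition holds.

For freeness, it suffices to show that $\mu$ and the generators of $\Gamma_0$ form a regular sequence in $\CC[N]$.
So we must show that their zero locus has dimension at most $kn^2+n\ell$.
On this locus, each of the $k+\ell$ arcs of the circle carries a nilpotent matrix, namely a partial sum of $Y_iX_i+\sum_j u_jv_j$.
Fix the orbits of these matrices.
The resulting stratum is a cyclic fiber product of the varieties
\[\{(X,Y):XY\in\mathbb{O},\ YX\in\mathbb{O}'\}\qquad\text{and}\qquad\{(A,u,v):A\in\mathbb{O},\ A+uv\in\mathbb{O}'\}\]
for the arrows and the dots.
We claim that their dimensions are at most $n^2+\frac12(\dim\mathbb{O}+\dim\mathbb{O}')$ and $n+\frac12(\dim\mathbb{O}+\dim\mathbb{O}')$.

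Let $GL_n\times GL_n$ act on $Z=\mathrm{Mat}_n$ or on $Z=GL_n\times\CC^n$.
A Borel subgroup has finitely many orbits in either case (see \cite{MWZ} for the second).
So the preimage of its nilradical under the moment map of $T^*Z$ is a finite union of conormal bundles, of dimension $\dim Z$.
Now vary the Borel subgroup, and recall that a Springer fiber over $\mathbb{O}$ has dimension $\binom n2-\frac12\dim\mathbb{O}$.
It follows that the preimage of $\mathbb{O}\times\mathbb{O}'$ in $T^*Z$ has dimension at most $\dim Z+\frac12(\dim\mathbb{O}+\dim\mathbb{O}')$.
This is the claim, once we discard the factor $GL_n$ in the second case.

Each piece has equidimensional fibers over $\mathbb{O}$ and over $\mathbb{O}'$.
An arrow piece even has equidimensional fibers over $\mathbb{O}\times\mathbb{O}'$, and there is at least one arrow.
So the dimension of the stratum is the sum of the dimensions of the pieces minus the sum of the dimensions of the orbits.
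This is at most $kn^2+n\ell$.
\end{proof}

The entries of $h^{-1}(\mu_i^\out-t_i\mu_i^\inn)$ lie in $F_2\bW_\OO$, and their symbols at $q=1$ are the entries of $\mu$.
Let $\mathcal{I}_d\subset F_d\bW_\OO$ be the $\OO$-span of their products with $F_{d-2}\bW_\OO$.
It is $\ad$-stable by \ref{Central}.

\begin{lem}\label{Special}
Taking symbols at $q=1$ identifies $\bigoplus_d F_d\bW^c_\OO/\big(F_{d-1}\bW^c_\OO+(q-1)F_d\bW^c_\OO\big)$ with $\CC[N]^G$, and it maps $\mathcal{I}_d^c$ onto the degree $d$ part of $(\mu)^G$. Here scalars are extended to $\OO/(q-1)$.
\end{lem}

\begin{proof}
Consider a stable $\OO$-lattice in a finite-dimensional $U$-module of type one.
Its invariants form a direct summand, and by comparison of characters, this summand reduces onto the invariants of the special fiber.
Apply this to $F_d\bW_\OO$ and $\mathcal{I}_d$, and use Lemma \ref{PBW} and the reductivity of $G$.
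\end{proof}

\section{Gelfand--Tsetlin patterns}\label{Patterns}

\subsection{Paths}

\subsubsection{Seminormal form}\label{Seminormal}
Choose embeddings $\Phi_a:V_{\lambda+\square_a}\to V_\lambda\otimes V$, and let $\Phi_a^*$ be the corresponding projections.
A \emph{path} $\pi$ from $\lambda$ to $\nu$ adds $m$ boxes one at a time, and it gives a composite $\Phi_\pi:V_\nu\to V_\lambda\otimes V^{\otimes m}$.
Let $y_i=q^{2c(\square)}$ for the $i$th box of $\pi$.
This is the eigenvalue of the corresponding Jucys--Murphy element on $\Phi_\pi$.
Set
\[\omega(y,y')=\frac{qy'-q^{-1}y}{y'-y}\]
By the seminormal form \cite{Ram}, the $\Phi_a$ can be scaled so that
\begin{equation}\label{Semi}
T_i\Phi_\pi=q\Phi_\pi+\omega(y_{i+1},y_i)(\Phi_{s_i\pi}-\Phi_\pi)
\end{equation}
Here $s_i\pi$ exchanges two consecutive boxes, and $\Phi_{s_i\pi}=0$ if the result is not a path.

We also fix isomorphisms $V_{\lambda+(1^n)}\cong\det\otimes V_\lambda$ that are compatible with the $\Phi_a$.
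This is possible because \eqref{Semi} only involves ratios of the $y_i$.
Indeed, for any initial choice, the discrepancies are scalars on the edges of Young's lattice whose products along the two sides of each square agree, so they form a coboundary.

\subsubsection{Splitting a strip}

\begin{lem}\label{Split}
Let $\lambda\prec\nu$ differ by $m\ge1$ boxes and have variables $x$ and $x'$. Then
\[\psi_{\nu/\lambda}=\frac{1}{[m]!}\sum_\pi\prod_{i<i'}\omega(y_i,y_{i'})\,\Phi_\pi\]
satisfies $T_i\psi_{\nu/\lambda}=q\psi_{\nu/\lambda}$, and its coefficients sum to one.
The coefficients of the paths whose first box, respectively last box, lies in row $a$ sum to
\[\frac{q^{1-m}}{[m](q^2-1)x_a}\cdot\frac{\prod_b(x'_b-x_a)}{\prod_{b\ne a}(x_b-x_a)}\qquad\text{and}\qquad\frac{q^{m-1}}{[m](q^2-1)q^{-2}x'_a}\cdot\frac{\prod_b(x'_a-x_b)}{\prod_{b\ne a}(x'_a-x'_b)}\]
\end{lem}

\begin{proof}
The first assertion is immediate from \eqref{Semi}.
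Since $\omega(q^2y,y)=0$, we may sum over all orderings of the boxes.
The sum of $\prod\omega$ over all orderings is $[m]!$ by \cite[III.1.4]{Mac}.
So fixing the first or last box $y$ leaves $[m]^{-1}\prod_{y'\ne y}\omega(y,y')$ or $[m]^{-1}\prod_{y'\ne y}\omega(y',y)$.
These products telescope along each row $y'=x_b,q^2x_b,\ldots,q^{-2}x'_b$.
\end{proof}

\subsection{One block}

\subsubsection{A decomposition}
Let $\lambda^0\prec\cdots\prec\lambda^w$ be a chain with strips of sizes $m_1,\ldots,m_w$, and let $\alpha:V_{\lambda^0}\to V_{\lambda^w}$ be any linear map.
Choose $U$-maps $\iota:V_{\lambda^0}\to V^{\otimes|\lambda^0|}$ and $\mathrm{pr}:V^{\otimes|\lambda^0|}\to V_{\lambda^0}$ with $\mathrm{pr}\,\iota=1$.
For a path $\pi$ through the chain, set
\[\langle\alpha;\lambda^0,\ldots,\lambda^w\rangle=\left[(\iota\otimes1)\,\Phi_\pi\,\alpha\,(\mathrm{pr}\otimes e_1^{\otimes m_1}\otimes\cdots\otimes e_w^{\otimes m_w})\right]\in S\]
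This class does not depend on $\iota$ and $\mathrm{pr}$.
Within a strip, $T_i$ acts on the covector by $q$.
So by \eqref{Semi}, the class does not depend on $\pi$, and the same expression vanishes when a strip is not horizontal.
By Lemma \ref{Split}, we may also replace the part of $\Phi_\pi$ belonging to any strip by the symmetric vector $\psi$ of that strip.
Schur--Weyl duality and the Pieri rule now give a bimodule decomposition
\begin{equation}\label{Decomp}
S=\bigoplus_{\lambda^0\prec\cdots\prec\lambda^w}\Hom(V_{\lambda^0},V_{\lambda^w})
\end{equation}

\begin{lem}\label{Eigen}
The operators $\eta_{j,1},\ldots,\eta_{j,n}$ act on each summand of \eqref{Decomp} by symmetric polynomials, of degrees $1,\ldots,n$, in the variables of the partition that follows dot $j$. The top-degree parts of these polynomials freely generate the ring of symmetric polynomials.
\end{lem}

\begin{proof}
Let dot $j$ be the letter $e_{j'}$.
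By \ref{Moment}, we need the partial quantum trace of $L_{p+1}^m$.
By the Markov property, this is a central element of $H_p$ that is unaffected by the twist in \eqref{Twist}.
It acts on the shape $\lambda^{j'}$ by
\[\sum_ax_a^m\frac{\dim_q(\lambda^{j'}+\square_a)}{\dim_q\lambda^{j'}}=\sum_ax_a^m\prod_{b\ne a}\frac{qx_a-q^{-1}x_b}{x_a-x_b}\]
Here the dimensions are for $\mathfrak{gl}_{n+j'}$, the indices run up to $n+j'$, and $x_a$ is constant for $a>n$.
The top-degree part in $x_1,\ldots,x_n$ is a nonzero multiple of the one-row Hall--Littlewood polynomial of degree $m$ with parameter $q^{-2}$.
These polynomials are free generators \cite[III.2]{Mac}.
\end{proof}

\subsubsection{Moving one box}
Fix $j$, and let $x^-$, $x$, $x^+$ be the variables of $\lambda^{j-1}$, $\lambda^j$, $\lambda^{j+1}$.
Set
\[\mathsf{P}_a=\frac{\prod_b(x^+_b-x_a)}{\prod_{b\ne a}(x_b-x_a)},\qquad \mathsf{Q}_a=\frac{\prod_b(x_a-x^-_b)}{\prod_{b\ne a}(x_a-x_b)}\]
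Let $\mathsf{s}_\lambda=\prod_{\square\in\lambda}q^{c(\square)}[\mathrm{hook}(\square)]$ be the Schur element of the Hecke algebra \cite{GP}, and set $\rho_a=\mathsf{s}_{\lambda^0}/\mathsf{s}_{\lambda^0-\square_a}$.
Below, $\langle\alpha'\rangle_{\pm a}$ means that $\alpha$ is replaced by $\alpha'$ and $\lambda^j$ by $\lambda^j\pm\square_a$.

\begin{lem}\label{Moves}
Let $\xi=\langle\alpha;\lambda^0,\ldots,\lambda^w\rangle$. Each formula holds up to a nonzero constant in $\CC(q)$ that is independent of $\xi$.
\begin{enumerate}
\item Let $0<j<w$. The $e_{j+1}$-component of $\Omega^\inn(\xi\otimes e_j)$ is $\sum_a\mathsf{P}_a\langle\alpha\rangle_{+a}$. The $e_j$-component of $\Omega^\inn(\xi\otimes e_{j+1})$ is $\sum_a\mathsf{Q}_a\langle\alpha\rangle_{-a}$.
\item Let $0=j<w$ and $c\in V^*$. The $e_1$-component of $\Omega^\inn(\xi\otimes c)$ is $\sum_a\mathsf{P}_a\langle(\alpha\otimes c)\Phi_a\rangle_{+a}$. The $V^*$-component of $\Omega^\inn(\xi\otimes e_1)$ is $\sum_a\rho_a\langle\alpha\Phi_a^*\rangle_{-a}$.
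\item Let $0<j=w$ and $v\in V$. Then $z(\xi\otimes ve_w)=\sum_a\langle\Phi_a^*(\alpha\otimes v)\rangle_{+a}$. The $e_w$-component of $\partial\xi$ is $\sum_a\mathsf{Q}_a\langle\Phi_a\alpha\rangle_{-a}$.
\item Let $0=j=w$ and $\beta\in\End(V)$. Then $z(\xi\otimes\beta)=\sum_a\langle\Phi_a^*(\alpha\otimes\beta)\Phi_a\rangle_{+a}$ and $\partial\xi=\sum_a\rho_a\langle\Phi_a\alpha\Phi_a^*\rangle_{-a}$.
\end{enumerate}
\end{lem}

\begin{proof}
The formulas for $z$ follow by inserting $1=\sum_a\Phi_a\Phi_a^*$.
The formula for $\partial$ in (4) holds with some scalars $\rho_a$, because $\partial$ is a bimodule map.
Iterating $\partial$ down to degree zero sends $\phi$ to $\sum_\sigma T_\sigma\phi T_{\sigma^{-1}}$, summed over the symmetric group.
By the Schur relations, the product of the scalars along any path is then $\mathsf{s}_\lambda$.
This proves (4).

In the remaining cases, \ref{Moment} lets us assume that the larger letter involved is $e=e_w$.
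Write $\xi=[\psi\,(\theta\otimes e^{\otimes m})]$, where $\theta$ has $p$ inputs, $d=p+m$, and $T_i\psi=q\psi$ for $p<i<d$.
For $c$ smaller than $e$, \eqref{Twist} gives
\begin{equation}\label{Pass}
(c\otimes e^{\otimes m})T_1\cdots T_m=q^{-m}e^{\otimes m}\otimes c+h\sum_{r=0}^{m-1}q^{m-1-r}\left((c\otimes e^{\otimes m-1})T_1^{-1}\cdots T_r^{-1}\right)\otimes e
\end{equation}
We will use repeatedly that elements of the Hecke algebra can be moved from the right of the covector to the left of $\psi$.

\emph{The operator $\partial$ in (3).}
The terms of \eqref{Partial} with $i>p$ contribute $\sum_{i>p}q^{2(d-i)}\psi=q^{m-1}[m]\psi$, composed with $\theta\otimes e^{\otimes m-1}\otimes e$.
For $i\le p$, we apply \eqref{Pass} and use $T_{i'}(T_{d-1}\cdots T_i)=(T_{d-1}\cdots T_i)T_{i'+1}$ for $i\le i'\le d-2$.
By \eqref{JM}, these terms contribute
\[h\sum_{i\le p}\sum_{r=0}^{m-1}q^{m-1-r}\,T_{d-1}\cdots T_i\,T_{i+1}\cdots T_p\,T_{p+1}^{-1}\cdots T_{p+r}^{-1}\psi=[m]\,T_{d-1}\cdots T_{p+1}(L_{p+1}-1)\psi\]
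The total is $[m]T_{d-1}\cdots T_{p+1}L_{p+1}\psi=q^{1-m}[m]L_d\psi$.
The last-box formula of Lemma \ref{Split} now gives the coefficient $\mathsf{Q}_a/(q^2-1)$.

\emph{The first formulas of (1) and (2).}
Write $L_{d+1}=T_d\cdots T_{p+1}L_{p+1}T_{p+1}\cdots T_d$ and apply it to $\theta\otimes e^{\otimes m}\otimes c$.
The first string of $T$'s yields $q^m\,\theta\otimes c\otimes e^{\otimes m}$.
By \eqref{Pass}, the $e$-component of the result is
\[hq^m[m]\left[L_{p+1}\psi\,(\theta\otimes c\otimes e^{\otimes m-1})\right]\]
The first-box formula of Lemma \ref{Split} gives the coefficient $\mathsf{P}_a$.

\emph{The second formulas of (1) and (2).}
Apply $L_{d+1}$ to $\theta\otimes e^{\otimes m+1}$.
The first string yields $q^m$.
A smaller last covector can only be produced by $L_{p+1}$, and it then passes $e^{\otimes m}$ with the factor $q^{-m}$.
By \eqref{OmegaQuad} and \eqref{Twist}, the $c$-component is therefore $hq^{-1}$ times the following: apply $\partial$ in the first $p$ positions, take its $c$-component, and put the letter $e$ in position $p$.
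The formulas now follow from those for $\partial$ in (3) and (4).
\end{proof}

\subsection{Patterns on a cylinder}

\subsubsection{The modules $M_\tau$}\label{Modules}
For $\tau\in\ZZ_{\ge0}^k$, let $M_\tau\subset\bS$ consist of the $\xi$ such that $u\xi=\det^{\tau_i}(u_{(1)})\,\xi u_{(2)}$ at each vertex $i$.
This space is stable under $\bW^c$.
The double braiding of $V$ with $\det$ is $q^2$.
By naturality of the braiding, $\mathcal{I}$ therefore kills $M_\tau$ when $t_i=q^{2\tau_i}$.

By \eqref{Decomp}, $M_\tau$ has a basis indexed by choices of a chain in each block, where the last partition of block $i$ is the first partition of block $i+1$ plus $(\tau_i^n)$.
The basis vector is the tensor product over the vertices of the isomorphisms fixed in \ref{Seminormal}.

It is convenient to unroll the circle, so that dot $j+\ell$ lies $k$ blocks after dot $j$.
Add $\tau_1+\cdots+\tau_{i-1}$ to every part in block $i$.
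The chains then join up into one sequence $\cdots\prec\lambda^j\prec\lambda^{j+1}\prec\cdots$ indexed by the dots, which we call a \emph{pattern}.
Its variables satisfy
\begin{equation}\label{Periodic}
x_{j+\ell,a}=tx_{j,a}
\end{equation}
Call the arc between dots $j$ and $j+1$ \emph{gap} $j$.
Apart from interlacing and periodicity, the only condition on a pattern is that $\lambda^j_n\ge\tau_1+\cdots+\tau_{i-1}$ whenever arrow $i$ lies in gap $j$.
A pattern is \emph{$m$-deep} if all these inequalities hold with a margin of $m$.

The inequalities define a cone with nonempty interior: take all $\tau_i>0$, and take the rows large and far apart.
So for every $m$, the points $(x_{j,a},t_i)$ given by $m$-deep patterns are Zariski dense over $\CC(q)$.

\subsubsection{Two families of operators}
Let $D_{j,a}$ be the shift $x_{j,a}\mapsto q^2x_{j,a}$, and put $\mathsf{m}_i=q^{2-2n}t_1\cdots t_{i-1}$.
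We say that an element of $\bW^c$ \emph{acts by} $\sum_\nu f_\nu(x)D^\nu$ if it sends every sufficiently deep pattern $\lambda$ to $\sum_\nu f_\nu(\lambda)\,(\lambda+\nu)$.
This is compatible with products, because operators act on the right.

\begin{prop}\label{Generators}
For $1\le j\le\ell$, there are elements of $F_{2+r_j}\bW^c$ that act by
\begin{align*}
\sE_j&=\sum_{a=1}^n\frac{\prod_b(x_{j+1,b}-x_{j,a})}{\prod_{b\ne a}(x_{j,b}-x_{j,a})}D_{j,a}\\
\sF_j&=\sum_{a=1}^n\,\prod_{i\in\mathrm{gap}\,j}(x_{j,a}-\mathsf{m}_i)\,\frac{\prod_b(x_{j,a}-x_{j-1,b})}{\prod_{b\ne a}(x_{j,a}-x_{j,b})}D_{j,a}^{-1}
\end{align*}
\end{prop}

\begin{proof}
We ignore nonzero constants in $\CC(q)[t_1^{\pm1},\ldots,t_k^{\pm1}]$.
If $r_j=0$, use Lemma \ref{Moves}(1).
Otherwise, dot $j$ ends a block, dot $j+1$ is the first dot of a block, and between them lie $r_j$ vertices and $r_j-1$ blocks without dots.

For $\sE_j$, tensor with $1_V\in\End(V)$ at each of these vertices.
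Then apply the first operator of Lemma \ref{Moves}(2) in the block of dot $j+1$, the operator $z$ of (4) in the blocks without dots, and the operator $z$ of (3) in the block of dot $j$.
These are bimodule maps applied to central vectors, so the result lies in $F_{2+r_j}\bW^c$.
At each vertex we meet $\Phi_a^*\Phi_b=\delta_{ab}$.
So the same box is added everywhere, with coefficient $\mathsf{P}_a$.

For $\sF_j$, apply the operators $\partial$ of (3) and (4) and the second operator of (2).
Then take the partial quantum trace at each of the $r_j$ vertices.
The result lies in $F_{2+r_j}\bW^c$ by \ref{Central}.
The partial trace of $\Phi_a\Phi_b^*$ is $\delta_{ab}\dim_qV_\lambda/\dim_qV_{\lambda-\square_a}$.
So the same box is removed everywhere.
The coefficient is $\mathsf{Q}_a$ times one factor for each arrow, which by the hook formula equals
\[\rho_a\frac{\dim_qV_\lambda}{\dim_qV_{\lambda-\square_a}}=q^{c(\square_a)}[n+c(\square_a)]=\frac{q^{n-2}}{h}(x_a-q^{2-2n})\]
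For arrow $i$, the variable here is $x_a=x_{j,a}/(t_1\cdots t_{i-1})$.
\end{proof}

\section{Coulomb branch}\label{Coulomb}

\subsection{Monopole operators}\label{Monopoles}
Let $\DD=\KK(x)\rtimes\ZZ^{n\ell}$ be the algebra of difference operators in the $x_{j,a}$, with the convention \eqref{Periodic}.
The group $\SG=\Sigma_n^\ell$ acts on it.
Given subsets $I_j\subset\{1,\ldots,n\}$ for $j\in\ZZ/\ell\ZZ$, let $1_I\in\ZZ^{n\ell}$ be the indicator vector, $D_I$ the corresponding shift, and $\SG_I$ the stabilizer.
For $f$ invariant under $\SG_I$, define
\begin{align*}
R_I(f)&=\sum_{\sigma\in\SG/\SG_I}\sigma\Bigg(f\prod_j\prod_{a\in I_j}\frac{\prod_{b\notin I_{j+1}}(x_{j+1,b}-x_{j,a})}{\prod_{b\notin I_j}(x_{j,b}-x_{j,a})}\,D_I\Bigg)\\
R_{-I}(f)&=\sum_{\sigma\in\SG/\SG_I}\sigma\Bigg(f\prod_j\prod_{a\in I_j}\,\prod_{i\in\mathrm{gap}\,j}(x_{j,a}-\mathsf{m}_i)\,\frac{\prod_{b\notin I_{j-1}}(x_{j,a}-x_{j-1,b})}{\prod_{b\notin I_j}(x_{j,a}-x_{j,b})}\,D_I^{-1}\Bigg)
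\end{align*}
When $I$ has one element and $f=1$, these are $\sE_j$ and $\sF_j$.

Let $\cC$ be the quantized K-theoretic Coulomb branch \cite{BFN} of $GL_n^\ell$ acting on
\[\bigoplus_j\Hom(\CC^n_j,\CC^n_{j+1})\oplus\bigoplus_j\Hom(\CC^{r_j},\CC^n_j)\]
The loop rotation parameter is $q^2$, the flavor parameter of the cycle is $t$, and those of the framings are the $\mathsf{m}_i$.
These are generic, since a common rescaling of the $\mathsf{m}_i$ can be absorbed into $x$.
We use the following description.

\begin{thm}[{\cite[\S6]{BFN}, \cite[\S8]{FT}, cf. \cite{Weekes}}]\label{Abelian}
Localization embeds $\cC$ in $\DD^\SG$ and identifies the equivariant K-theory of a point with $\KK[x^{\pm1}]^\SG$. The image is generated by the $R_{\pm I}(f)$ for $f\in\KK[x^{\pm1}]^{\SG_I}$.
\end{thm}

\noindent The $R_{\pm I}(f)$ are the classes supported over minuscule orbits in the affine Grassmannian.
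They generate because their products, as in Lemma \ref{Leading} below, exhaust the associated graded of the filtration by orbits.

Let $\cC^+$ be the subalgebra generated by the $R_{\pm I}(f)$ with $f$ polynomial.
Then $\cC$ is obtained from $\cC^+$ by inverting the elements $\prod_ax_{j,a}$.

\subsection{Leading terms}
Introduce a central variable $\eps$ and replace $\mathsf{m}_i$ by $\mathsf{m}_i\eps^2$.
We mark these homogenized objects with a prime, and we grade them by
\[\deg\eps=1,\qquad\deg x_{j,a}=2,\qquad\deg D_{j,a}=r_j\]
For $\lambda\in\ZZ^{n\ell}$, set
\[2\Delta(\lambda)=\sum_j\Big(\sum_{a,b}|\lambda_{j,a}-\lambda_{j+1,b}|+r_j\sum_a|\lambda_{j,a}|-2\sum_{a<b}|\lambda_{j,a}-\lambda_{j,b}|\Big)\]
For homogeneous $f$, the operator $R'_{\pm I}(f)$ has degree
\[\deg f+\sum_j\left((|I_j|-|I_{j+1}|)^2+r_j|I_j|\right)=\deg f+2\Delta(\pm1_I)\]
In particular, $\sE'_j$ and $\sF'_j$ have degree $2+r_j$.

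\begin{lem}\label{Leading}
For each dominant $\lambda$ there is a nonzero rational function $g_\lambda$ with the following property.
For every homogeneous $f\in\KK[x]^{\SG_\lambda}$, there is an element $R_{\lambda,f}\in(\cC^+)'$ of degree $2\Delta(\lambda)+\deg f$ whose shifts lie in the convex hull of $\SG\lambda$ and whose coefficient of $D^\lambda$ is $fg_\lambda$.
\end{lem}

\begin{proof}
For $p\ge1$, let $I^p$ and $J^p$ be the sets where $\lambda\ge p$ and $\lambda\le-p$.
Consider the product
\[f_0\,R'_{I^1}(f_1)R'_{I^2}(f_2)\cdots R'_{-J^1}(\bar f_1)R'_{-J^2}(\bar f_2)\cdots\]
Here $f_0$ is $\SG$-invariant, while $f_p$ and $\bar f_p$ are homogeneous symmetric polynomials in the variables of $I^p$ and $J^p$.
Only the dominant term of each factor contributes to $D^\lambda$.
The earlier shifts rescale all the variables of $f_p$ or $\bar f_p$ equally.
So the coefficient of $D^\lambda$ is a fixed nonzero function times a nonzero scalar times $f_0\prod_p f_p\bar f_p$, and such products span $\KK[x]^{\SG_\lambda}$.
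The degrees add correctly, because $\Delta$ is linear on the cone spanned by the $1_{I^p}$ and the $-1_{J^p}$.
\end{proof}

As $\lambda$ varies and $f$ runs over a homogeneous basis, the $R_{\lambda,f}$ are linearly independent over $\KK[\eps]$.
Their degrees are counted by the monopole formula, which is the Hilbert series of the additive Coulomb branch \cite[\S2]{BFN}.
Nakajima and Takayama identify the additive Coulomb branch, with its grading, with the bow variety of our circle.
All arcs carry the same dimension, so this bow variety is also the quiver variety $\MM$.
We use only the numerical consequence.

\begin{thm}[{\cite[Theorems 2.15 and 6.18]{NT}}]\label{Hilbert}
We have
\[\sum_{\lambda\text{ dominant}}s^{2\Delta(\lambda)}\,\mathrm{Hilb}\left(\KK[x]^{\SG_\lambda};s\right)=\sum_dh_ds^d\]
\end{thm}

\subsection{Generation in codimension one}
Let $\Lambda=\KK[x,\eps]$.
Let $\cB'\subset(\DD')^\SG$ be the graded subalgebra generated by $\Lambda^\SG$ and the $\sE'_j$, $\sF'_j$.

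\begin{prop}\label{CodimOne}
Let $R=R'_{\pm I}(f)$ with $f$ polynomial. For every height one prime $\mathfrak{p}\subset\Lambda^\SG$, there is some $g\in\Lambda^\SG\setminus\mathfrak{p}$ with $gR\in\cB'$.
\end{prop}

\begin{proof}
We treat $R'_I(f)$; the other case is the same with $\sF'_j$ in place of $\sE'_j$.
Choose a prime $\mathfrak{P}\subset\Lambda$ over $\mathfrak{p}$ and set $\cN=\Lambda_\mathfrak{P}\cB'\subset\DD'$.
By Galois descent, $\Lambda_\mathfrak{P}\otimes_{\Lambda^\SG}(\DD')^\SG=\DD'$.
Since $\Lambda_\mathfrak{P}$ is faithfully flat over $\Lambda^\SG_\mathfrak{p}$, it suffices to show that $R\in\cN$.

Taking commutators with power sums shows that $\cB'$ contains the operators obtained from $\sE'_j$ by multiplying the $a$th term by $x_{j,a}^m$, for all $m\ge0$.
By Lagrange interpolation, left $\Lambda$-linear combinations of these isolate the numerator of any one term.
The same holds after a shift of the variables.
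Hence
\begin{equation}\label{Step}
gD^\nu\in\cN\quad\Longrightarrow\quad gD^\nu\prod_b(x_{j+1,b}-x_{j,a})\,D_{j,a}\in\cN
\end{equation}

\emph{Suppose that $\mathfrak{P}$ is not of the form $(x_{j,a}-x_{j,b})$.}
The denominators of $R$ are then units, so it is enough to obtain the numerator of each term.
Fix a term with shift $D_J$.
Start from $1\in\cN$ and apply \eqref{Step} to the elements of $J$ in some order.
We obtain the desired numerator, without $f$, times one extra factor for each pair $a\in J_j$, $b\in J_{j+1}$.
This factor is $x_{j+1,b}-x_{j,a}$ if $a$ comes first, and $q^2x_{j+1,b}-x_{j,a}$ otherwise.
Since $\ell\ge2$ and $t$ is generic, all these linear forms are pairwise nonproportional.
At most one of them lies in $\mathfrak{P}$, and we choose an order that avoids it.

\emph{Suppose that $\mathfrak{P}=(x_{j,a}-x_{j,b})$.}
All the factors in \eqref{Step} are now units, so $\cN$ contains $\Lambda_\mathfrak{P}D^\nu$ for every $\nu\ge0$.
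We work modulo these.
The terms of $R$ with a pole along $\mathfrak{P}$ come in pairs, exchanged by the transposition of $a$ and $b$.
Each pair is congruent to an element
\[g\,D_J\,\frac{1}{x_{j,a}-x_{j,b}}(D_{j,a}-D_{j,b})\]
with $g\in\Lambda_\mathfrak{P}$ and $a,b\notin J_j$.
The element $D_J\sE'_j\in\cN$ is congruent to the same expression with $g$ a unit.
\end{proof}

\begin{cor}\label{Growth}
There is a constant $C>0$ such that $\dim\cB'_d\ge Cd^{2n\ell}$ for all large $d$.
\end{cor}

\begin{proof}
For each $I$, choose a homogeneous $g_I\ne0$ with $g_IR'_I(1)\in\cB'$.
For dominant $\lambda\ge0$, the product of these elements over the sets $I^p$ has leading shift $D^\lambda$ and degree $O(|\lambda|)$.
These products are linearly independent over $\Lambda^\SG$, which is a polynomial ring in $n\ell+1$ variables.
\end{proof}

\section{Comparison}\label{Comparison}

\subsection{Flatness}
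Consider the form of $\bW^c$ over $\CC(q)[t_1,\ldots,t_k]$.
It acts on $\prod_\tau M_\tau$, with $t_i$ acting on $M_\tau$ by $q^{2\tau_i}$.
Let $\bar\cA$ be its image, with scalars extended to $\KK$.
By \ref{Modules}, the surjection $\bW^c\to\bar\cA$ kills $\bW^c\cap\mathcal{I}$.

Let $\bar\cB\subset\bar\cA$ be generated by the $\eta_{j,m}$ and the elements of Proposition \ref{Generators}.
Let $\cB\subset\DD$ be the specialization of $\cB'$ at $\eps=1$.
Deep patterns are Zariski dense, so Lemma \ref{Eigen} and Proposition \ref{Generators} give a surjection $\bar\cB\to\cB$.
Comparing degrees and using Corollary \ref{Growth}, we get
\begin{equation}\label{Lower}
\dim F_d\bar\cA\ge\dim\cB'_d\ge Cd^{2n\ell}
\end{equation}

\begin{prop}\label{Flat}
The kernel of $\bW^c\to\bar\cA$ is $\bW^c\cap\mathcal{I}$, so $\cA^+=\bar\cA$. Moreover,
\[\dim F_d\cA^+=h_0+\cdots+h_d\]
The Rees algebra $\cA'=\bigoplus_dF_d\cA^+\eps^d$ is a domain, and it is a free left module over the subalgebra generated by $\eps$ and the $\eta_{j,m}\eps^{2m}$. That subalgebra is isomorphic to $\Lambda^\SG$.
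\end{prop}

\begin{proof}
Let $\cR_d$ be the image of $F_d\bW^c_\OO$ in $\bar\cA$.
It is a free $\OO$-module of rank $\dim F_d\bar\cA$.
Set $\cR=\bigoplus_d\cR_d\eps^d$ and $\bar\cR=\cR/(q-1)$.

By Lemma \ref{Special}, $\bar\cR/\eps\bar\cR$ is a quotient of $\CC[\MM]$.
So the associated graded of $\bar\cR$ for the $\eps$-adic filtration is a graded quotient of $\CC[\MM][\eps]$.
By Proposition \ref{Classical}, the latter is a domain of dimension $2n\ell+1$.
A proper quotient would have Hilbert function $O(d^{2n\ell-1})$, which contradicts \eqref{Lower}.
So the associated graded is all of $\CC[\MM][\eps]$.
In particular, $\cR$ is a domain and $\dim F_d\bar\cA=h_0+\cdots+h_d$.

Lemma \ref{Special} also shows that $F_d\bW^c/\KK\mathcal{I}^c_d$ has dimension at most $h_0+\cdots+h_d$.
This space surjects onto $F_d\bar\cA$, so the two are equal, which determines the kernel.

Finally, lift a homogeneous $\Gamma_0$-basis of $\CC[\MM]$ to $\cR$.
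By Nakayama's lemma, the lifts generate $\cR$ over the $\OO$-algebra generated by $\eps$ and the $\eta_{j,m}\eps^{2m}$.
By comparing ranks in each degree, they are a basis.
The last assertion is Lemma \ref{Eigen}.
\end{proof}

\begin{rem}
For generic $t_i$, the leading terms of \eqref{Mult} form a regular sequence, because they do so at $t_i=1$.
So the filtered pieces of the ring of invariant functions on \eqref{Mult} also have dimensions $h_0+\cdots+h_d$.
Thus $\cA^+$ is a flat quantization of that ring.
\end{rem}

\subsection{Proof of the Main Theorem}
We first show that $\bar\cB\to\cB$ is injective.
An element $b$ of the kernel kills all $m$-deep patterns for some $m$.
The other patterns lie on finitely many hyperplanes in the variables $x$.
So there is a nonzero $g\in\Gamma^+$ that kills them, and then $gb=0$.
Since $\cA^+$ is a domain, $b=0$.

We thus have a graded embedding $\cB'\subset\cA'$.
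Both algebras are domains of polynomial growth, hence Ore domains.
So the skew field $\Frac(\cB')$ lies in both $\Frac(\cA')$ and $\Frac(\DD')$.

Let $R=R'_{\pm I}(f)$ with $f$ polynomial.
By Proposition \ref{CodimOne}, $R$ lies in $\Frac(\cB')$, and it lies in $\Lambda^\SG_\mathfrak{p}\cA'$ for every height one prime $\mathfrak{p}$.
The ring $\Lambda^\SG$ is normal, and $\cA'$ is free over it by Proposition \ref{Flat}.
Hence $R\in\cA'$.
This gives an embedding of graded algebras $(\cC^+)'\subset\cA'$.

By Lemma \ref{Leading} and Theorem \ref{Hilbert}, the elements $\eps^pR_{\lambda,f}$ provide $h_0+\cdots+h_d$ linearly independent vectors in degree $d$.
By Proposition \ref{Flat}, they form a basis of $\cA'_d$.
So $(\cC^+)'=\cA'$, and setting $\eps=1$ gives $\cC^+\cong\cA^+$.

This isomorphism matches $\KK[x]^\SG$ with $\Gamma^+$, and it matches $\prod_ax_{j,a}$ with a nonzero multiple of $\delta_j$.
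Inverting these elements gives $\cC\cong\cA$.\qed

\begin{cor}
$\cA$ is a domain, $\Gamma$ is a maximal commutative subalgebra, and $\cA$ is free over $\Gamma$.
\end{cor}

\begin{proof}
The first and last claims follow from Proposition \ref{Flat}.
An element that commutes with $\Gamma$ involves only the trivial shift.
By the basis $\{R_{\lambda,f}\}$, it lies in $\Gamma$.
\end{proof}

\section{The Jordan quiver}\label{Applications}

From now on $k=1$, so that $t=t_1$.

\subsection{The spin system}
The phase space of the spin tRS system in \cite{CF} is the locus where the loop $Y$ is invertible.
There we may replace $X$ by $A=1+YX$, and \eqref{Mult} becomes
\[A\prod_{j=1}^\ell(1+u'_jv_j)=t\,Y^{-1}AY\]
The tRS Hamiltonians are the traces of the powers of $A$.
Chalykh and Fairon complete them to a Liouville integrable system using the traces of the powers of the partial products $A_j$.
These are the functions that $\Gamma$ quantizes.

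Let $\det_qY\in F_n\bW^c$ be multiplication by the class of the antisymmetrizer on $V^{\otimes n}$.
Let $\cC^\circ_n$ be the Coulomb branch with all $r_j=0$, whose monopole operators $R^\circ_{-I}(f)$ lack the factors $x_{j,a}-\mathsf{m}_i$.

\begin{thm}\label{Spin}
The powers of $\det_qY$ form an Ore set in $\cA$, and the localization $\cA_n^\circ$ is isomorphic to $\cC_n^\circ$.
\end{thm}

\begin{proof}
The quantum determinant commutes with each matrix entry in $S$ up to a power of $q$.
Left multiplication by it adds $(1^n)$ to every partition in a chain.
So its image in $\cC^+$ involves only the shift $D=\prod_{j,a}D_{j,a}$.
It has degree at most $n$, which is the degree of $D$, so the basis $\{R_{\lambda,f}\}$ shows that it is a nonzero multiple of $D$.

Let $\cC_{\ge0}$ be the subalgebra generated by the $R_I(f)$ with $f$ a Laurent polynomial.
It contains $D$ and is normalized by $D$.
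From the formulas, $R^\circ_{-I}(f)=R_{I^c}(f)D^{-1}$, so $\cC_n^\circ=\cC_{\ge0}[D^{-1}]$.
Since $\cC_{\ge0}\subset\cC\subset\cC^\circ_n$, the theorem follows.
\end{proof}

\subsection{The stable limit}
Let $\ell\ge3$, and let $\ddot U$ be the quantum toroidal algebra of \cite[\S3.1]{Wen} without its grading elements.
It has parameters $\qqq,\ddd$, generators $e_{j,m}$, $f_{j,m}$, $\psi_{j,0}^{\pm1}$, $b_{j,m}$, and central elements $\gamma^{1/2}$ and $\kappa=\prod_j\psi_{j,0}$.
Let $\ddot U^0$ be the subalgebra generated by the $b_{j,m}$.
If $\varpi$ is Miki's automorphism \cite{Miki}, then $\varpi^{-1}(\ddot U^0)$ is the horizontal Heisenberg subalgebra.

Extend scalars to $\CC(\qqq^{1/2},\ddd^{1/2})$ by setting
\[q=\qqq,\qquad t=(\ddd/\qqq)^\ell\]
The variables $y_{j,a}=(\qqq/\ddd)^jx_{j,a}$ are then periodic in $j$.
Let $\tilde\cA_n^\circ$ be obtained from $\cA^\circ_n\cong\cC^\circ_n$ by adjoining the square roots $\delta_j^{\pm1/2}$.
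By a \emph{unit} we mean a nonzero scalar times a monomial in these roots.
We use two known results.

First, by Negu\c{t} \cite{Negut} (see \cite[\S4.1]{Wen}), the subalgebras $\ddot U^-$ and $\ddot U^+$ generated by the $f_{j,m}$ and by the $e_{j,m}$ are shuffle algebras.
Their elements are color-symmetric rational functions, and all color-symmetric Laurent polynomials occur.

Second, Tsymbaliuk \cite{Tsym} constructs a homomorphism $\Xi_n$ from $\ddot U$ to difference operators.
In our variables, it has the following properties.
\begin{enumerate}
\item It sends $\gamma^{1/2}$ and $\kappa$ to $1$, and it sends $\psi_{j,0}^2$ to a scalar multiple of $(\delta_j^2/\delta_{j-1}\delta_{j+1})^{\pm1}$. In terms of power sums, it sends $b_{j,m}$ to a nonzero multiple of
\[(\qqq^m+\qqq^{-m})p_m(y_j)-\ddd^mp_m(y_{j+1})-\ddd^{-m}p_m(y_{j-1})\]
\item Let $F\in\ddot U^-$ have $d_j$ variables of color $j$. Then $\Xi_n(F)$ involves only shifts $D^\nu$ with $\nu\ge0$ and $\sum_a\nu_{j,a}=d_j$. The coefficient of $D_I$ is the coefficient in $R_I(1)$ times the value of $F$ at the variables of $I$, up to a unit and a monomial that do not depend on $F$. The other coefficients are iterated residues of $F$, and they vanish if $F$ is a Laurent polynomial.
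\item The same holds for $\ddot U^+$, with $R^\circ_{-I}$ in place of $R_I$ and the variables rescaled by a power of $\qqq$.
\end{enumerate}
In particular, the generators of $\ddot U$ map into $\tilde\cA_n^\circ$.

\begin{thm}\label{Toroidal}
For $\ell\ge3$, we have the following.
\begin{enumerate}
\item $\tilde\cA_n^\circ$ is generated by $\Xi_n(\ddot U)$ and the $\delta_j^{\pm1/2}$.
\item $\Xi_n\circ\varpi$ maps the horizontal Heisenberg subalgebra onto the algebra of Hamiltonians $\Gamma$.
\item $\bigcap_n\ker\Xi_n$ is the ideal generated by $\gamma^{1/2}-1$ and $\kappa-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The circulant matrix in property (1) has eigenvalues $\qqq^m+\qqq^{-m}-\zeta\ddd^m-\zeta^{-1}\ddd^{-m}$ with $\zeta^\ell=1$, and these are nonzero.
So $\Xi_n(\ddot U^0)$ is generated by the $p_m(y_j)$ with $m\ne0$, and it equals $\Gamma$.
This proves (2).

By properties (2) and (3), the image contains $R_I(f)$ and $R^\circ_{-I}(f)$ up to units, for every symmetric Laurent polynomial $f$ in the variables of $I$.
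Together with $\Gamma$, these give all $R_I(f)$ and $R^\circ_{-I}(f)$.
So (1) follows from Theorems \ref{Abelian} and \ref{Spin}.

For (3), work modulo the two central elements.
A nonzero element can be written as $\sum_pF_pK_pG_p$ with $F_p\in\ddot U^-$, $G_p\in\ddot U^+$, and $K_p$ a polynomial in the $b_{j,m}$ and $\psi_{j,0}^{\pm1}$.
Group the terms by the degree vectors $(\vec d,\vec d')$ of $F_p$ and $G_p$.
Choose a pair with $|\vec d|+|\vec d'|$ maximal among those for which the tensor $\sum F_p\otimes K_p\otimes G_p$ is nonzero.

Take $n$ large and let $I$ and $J$ be disjoint, of sizes $\vec d$ and $\vec d'$.
By maximality, only the chosen group contributes to the coefficient of $D_ID_J^{-1}$, and it does so only through $D_I$ in $F_p$ and $D_J^{-1}$ in $G_p$.
Up to a nonzero factor and a rescaling of variables, this coefficient is
\[\sum_pF_p(y_I)\,\Xi_n(K_p)\,G_p(y_J)\]
For large $n$, the variables of $I$ and $J$, the $\delta_j$, and the finitely many power sums that occur are algebraically independent.
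By property (1), the only relation among the images of the relevant $b_{j,m}$ and $\psi_{j,0}$ is then $\kappa=1$.
So the coefficient is nonzero.
\end{proof}

\end{document}
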